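# Three-edge-coloring subcubic graphs on surfaces with distant short faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two open conjectures extend the Four Color Theorem beyond the recent theorem on apex cubic graphs. Grötzsch's conjecture allows arbitrarily many vertices of degree two in the plane. Robertson's conjecture allows any fixed surface, provided the face-width is large.

We prove both for subcubic graphs whose faces of length at most five and vertices of degree two are far apart, under a mild connectivity assumption. The face-width required is linear in the genus. The proof uses neither a computer nor the Four Color Theorem, and it gives an $O(n^2)$ algorithm. Using the Four Color Theorem, we also prove Robertson's conjecture for cubic graphs with boundedly many short faces, in particular for girth at least six. Both conjectures remain open in general.

## 1 Introduction

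The Four Color Theorem (4CT) [1, 14] can be stated in terms of edge-colorings.

**Theorem 1.1.** *A cubic graph that is planar and has no bridge can be three-edge-colored.*

For a cubic graph, a three-edge-coloring is the same as a nowhere-zero flow with values in $\mathbb Z_2\times\mathbb Z_2$, called a nowhere-zero 4-flow. Tutte [17] conjectured that every bridgeless graph with no Petersen minor has such a flow. Robertson, Seymour and Thomas [15] reduced the cubic case to two classes, doublecross graphs and apex graphs. The first class was settled in [4]. The second was recently settled by Inoue, Kawarabayashi, Matsuo, Miyashita, Mohar and Sonobe [7].

The apex theorem of [7] colors plane subcubic graphs with two or three vertices of degree two. For an apex of larger degree, Tutte's conjecture becomes the following.

**Conjecture 1 (Grötzsch).** *A 2-connected planar subcubic graph is three-edge-colorable unless it has exactly one vertex of degree two.*

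A second way to extend Theorem 1.1 is to change the surface. Kochol [11] showed that polyhedral embeddings in orientable surfaces do not suffice. The following conjecture, recorded in [9], asks for more local planarity.

**Conjecture 2 (Robertson).** *For every surface there is a constant $w$ such that every bridgeless graph embedded in it with face-width at least $w$ has a nowhere-zero 4-flow.*

Conjecture 2 is known for the projective plane [8] and the torus [9]. Those proofs and the proof of the apex theorem rely on large computer checks. They also use the fact that the total curvature is nonnegative, which fails for higher genus and for many vertices of degree two.

Let $G^*$ be the dual of an embedded subcubic graph $G$. A *defect* is a face of $G$ of length at most five, or a vertex of $G$ of degree two. In $G^*$ these are a vertex of degree at most five and a *digon* (a face of length two). Distances between defects are measured between their vertices in $G^*$. Our main theorem treats both conjectures at once.

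**Theorem 1.2.** *Let $G$ be a 2-connected subcubic graph, cellularly embedded in a surface of Euler genus $g\ge0$ with face-width at least $4000g$. Suppose that*

1. *any two defects are at distance at least $2000$, and*
2. *every contractible cycle of $G^*$ of length at most $14$ bounds a disk with fewer than $100$ vertices of $G^*$ in its interior.*

*Then $G$ is three-edge-colorable unless it has exactly one vertex of degree two.*

There is no restriction on the number of defects, or on the number, length or position of the other faces. For $g=0$, the theorem gives nowhere-zero 4-flows in a class of apex graphs whose apex has unbounded degree. The statement is modelled on the theorem of Dvořák, Král' and Thomas [3] on 3-coloring planar graphs with distant triangles.

If there are few short faces, they may be placed arbitrarily and condition 2 can be dropped.

**Theorem 1.3.** *Let $G$ be a 2-connected cubic graph, cellularly embedded in a surface of Euler genus $g\ge1$, with at most $t$ faces of length at most five. If the face-width is at least $10^8(g+t)$, then $G$ is three-edge-colorable.*

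**Corollary 1.4.** *Conjecture 2 holds on every surface for cubic graphs of girth at least six.*

**Scope.** These results fall short of Conjectures 1 and 2, and they do not contain the apex theorem. They say nothing about graphs that are dense with pentagons, where the difficulty of the 4CT lies. Their advantage is that they apply to every surface and to any number of vertices of degree two. No constant has been optimized.

### 1.1 Sketch of the proof

The proof has two parts.

**(Reducibility).** On a surface, or in the presence of an apex, Kempe chains may cross. We therefore use only subgraphs that are reducible in *every* graph. Cycles of length at most four are of this kind, by a lemma of Catlin [2].

We show that a patch of 127 hexagons is another. We delete a set of edges from the patch that can always be restored by list coloring. This set is a two-center version of Franklin's reducer for seven vertices of degree six [6]; see also [10]. The larger version is chosen so that the deletion starts a chain of contractions of short cycles, which consumes the whole patch.

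**(Unavoidability).** We contract reducible subgraphs for as long as possible. What remains has no large flat region. Discharging then shows that every remaining defect is outweighed by nearby negative curvature. By Euler's formula, the remainder is either empty or has a noncontractible cycle of length $O(g)$.

Only contractions are performed, so the face-width of an intermediate graph never has to be controlled. Linear bounds of this kind are in the spirit of [3, 13].

**Organization.** Section 2 introduces the apex graph and the dual. Section 3 proves reducibility, and Section 4 describes a maximal contraction. Theorem 1.2 is proved in Section 5 and Theorem 1.3 in Section 6. Section 7 gives the algorithm.

## 2 The apex graph and the dual

Graphs may have loops and parallel edges. Put $\Gamma=\mathbb Z_2\times\mathbb Z_2$. A *flow* is a map from the edges to $\Gamma$ whose values sum to zero at every vertex, with loops counted twice. A graph is *good* if it has a nowhere-zero flow.

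Let $G$ be as in Theorem 1.2 or Theorem 1.3. Form $G^+$ by adding a new vertex adjacent to all vertices of degree two; if there are none, let $G^+=G$. Every vertex of $G$ has degree three in $G^+$. So a nowhere-zero flow of $G^+$ restricts to a three-edge-coloring of $G$.

The faces of $G^*$ are triangles and digons. Since $G$ is subcubic, its face-width is the length of a shortest noncontractible cycle of $G^*$, and it is infinite on the sphere. The graph $G^*$ has no loops: a contractible loop would correspond to a bridge, and the face-width excludes noncontractible loops. Hence every face of $G$ is bounded by a cycle.

We use three standard facts about a subgraph $H$ of $G^*$; see [12].

- **(T1)** A shortest noncontractible cycle $Q$ of $H$ is isometric: distances along $Q$ equal distances in $H$.
- **(T2)** If $H$ is connected, its facial walks define a cellular embedding of Euler genus at most $g$.
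- **(T3)** If $H$ has no noncontractible cycle, then $H$ is planar, and for each component the embedding in (T2) has Euler genus zero.

**Lemma 2.1.** *Let $\Delta$ be a disk bounded by a cycle $\beta$ of $G^*$, and suppose $\Delta$ contains $D$ digons. For $v\in V(\beta)$, let $a(v)$ be the number of faces in $\Delta$ incident with $v$. Put*
$$\kappa(\Delta)=2D+\sum_{v\in\operatorname{int}\Delta}(6-d(v)).$$
*Then*
$$\kappa(\Delta)=6-\sum_{v\in V(\beta)}(3-a(v)).$$

*Proof.* Suppose $\Delta$ has $p$ interior vertices and $T$ triangles, and let $\ell=|\beta|$. The number of edges is $(3T+2D+\ell)/2$, so Euler's formula gives $6p+3\ell-3T=6$. Counting corners gives
$$\sum_{v\in\operatorname{int}\Delta}d(v)+\sum_{v\in V(\beta)}a(v)=3T+2D.$$
The two equations combine to the assertion. ∎

Only defects contribute positively to $\kappa(\Delta)$, and each contributes at most $4$.

## 3 Islands and reducibility

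**Definition 3.1 (reducible).** A set $Z$ of edges of a graph $X$ is *reducible* in $X$ if $X$ is good whenever $X/Z$ is good.

If $Z$ is reducible in $X$ and $Z'$ is reducible in $X/Z$, then $Z\cup Z'$ is reducible in $X$. An edge incident with a vertex of degree two is reducible, since it can copy the value of the other edge at that vertex.

### 3.1 Short cycles

The next lemma is due to Catlin [2]. We include a proof because the algorithm uses it.

**Lemma 3.2.** *In any graph $X$, the edge set of a closed trail with at most four edges is reducible.*

*Proof.* It suffices to treat a cycle $C$. A nowhere-zero flow of $X/C$ extends to a flow $\varphi$ of $X$ that is nonzero outside $C$. If some element of $\Gamma$ does not occur on $C$, add it to every edge of $C$. The result is nowhere zero.

Otherwise $C=v_1v_2v_3v_4$ carries all four elements of $\Gamma$. Let $b_i$ be the sum of the values of the two edges of $C$ at $v_i$. Then
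$$b_1=b_3\ne b_2=b_4,\qquad b_1,b_2\ne0. \tag{1}$$

Put $c=b_1+b_2$. Let $J$ consist of the edges outside $C$ with value $b_1$ or $b_2$. Reducing the flow modulo $\{0,c\}$ shows that the vertices of odd degree in $J$ are exactly $v_1,\dots,v_4$. So $J$ contains a path from $v_1$ to some $v_j$ with $j\ne1$.

Add $c$ along this path and along an arc of $C$ from $v_1$ to $v_j$. All values outside $C$ remain nonzero. Both $b_1$ and $b_j$ change by $c$, and the other two sums are unchanged. For each $j\in\{2,3,4\}$, condition (1) now fails. Hence $C$ misses an element of $\Gamma$, and we finish as before. ∎

### 3.2 The hexagonal island

Represent the triangular lattice by $\mathbb Z^2$, where two points are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. The distance from $(i,j)$ to the origin is
$$|(i,j)|=\max\{|i|,|j|,|i+j|\}.$$
Let $\Lambda_r$ be the set of points of norm at most $r$. In the dual hexagonal lattice, each point $p$ corresponds to a hexagon $C_p$. Adjacent points $p,q$ correspond to the common edge $e_{pq}$ of their hexagons.

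**Definition 3.3 (island, appear).** The *island* $I$ is the union of the 127 hexagons $C_p$ with $p\in\Lambda_6$. It *appears* in a graph $X$ if it is a subgraph of $X$ and every vertex of every $C_p$ with $p\in\Lambda_5$ has degree three in $X$.

**Theorem 3.4.** *If $I$ appears in a graph $X$, then $E(I)$ is reducible in $X$.*

No embedding of $X$ is assumed.

*Proof.* Let $S$ be the set of neighbors of $(0,0)$ and $(1,1)$. It induces the 6-cycle
$$(1,0),\ (0,1),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1)$$
together with the path
$$(1,0),\ (2,0),\ (2,1),\ (1,2),\ (0,2),\ (0,1).$$
The neighbors of $S$ outside $S$ form the two sets
$$A=\{(0,0),(1,1),(2,-1),(1,-2),(-1,-1),(-2,1),(-1,2),(3,0),(0,3),(2,2)\},$$
$$B=\{(3,-1),(2,-2),(0,-2),(-2,0),(-2,2),(-1,3),(1,3),(3,1)\}.$$
The following facts can be read from these lists.

- **(a)** Both $A$ and $B$ are independent. Around each point of $S$, the neighbors lie alternately in $A$ and in $S\cup B$.
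- **(b)** The points $(1,0)$ and $(0,1)$ have no neighbor in $B$. The other eight points of $S$ are perfectly matched to $B$, and there are no further edges between $S$ and $B$.
- **(c)** We have $\Lambda_2\subseteq S\cup A\cup B$. The only point of $S\cup A$ with norm greater than three is $(2,2)$. It has norm four, and its neighbors of norm three lie in $S$.

Put
$$F=\{e_{sq}: s\in S,\ q\in S\cup A,\ s\text{ adjacent to }q\}.$$

**Claim 3.5.** *If $X-F$ is good, then $X$ is good.*

*Proof.* Extend a nowhere-zero flow $\varphi$ of $X-F$ by zero on $F$. We choose $x_s\in\Gamma$ for each $s\in S$ and add $x_s$ to every edge of $C_s$. The resulting flow is nowhere zero provided that

- $x_s\ne0$ for every $s\in S$,
- $x_s\ne x_{s'}$ whenever $s,s'\in S$ are adjacent, and
- $x_s\ne\varphi(e_{sb})$ whenever $s$ has a neighbor $b\in B$.

By (b), this is a list-coloring problem on $S$. The points $(1,0)$ and $(0,1)$ have lists of size three, and all other points have lists of size two.

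Color $(2,0),(2,1),(1,2),(0,2)$ greedily in this order. Every point of the remaining 6-cycle then has at least two available colors. Even cycles are 2-choosable [5], so the coloring can be completed. ∎

**Claim 3.6.** *If $X/I$ is good, then $X-F$ is good.*

*Proof.* For $p\in\Lambda_6\setminus(S\cup A)$, the hexagon $C_p$ is present in $X-F$. We contract all these hexagons, one reducible step at a time.

First let $b\in B$, and let $s$ be its neighbor in $S$. By (a), both ends of $e_{sb}$ have degree two in $X-F$. Contracting two edges at vertices of degree two turns $C_b$ into a 4-cycle, which is reducible by Lemma 3.2. The hexagons $C_b$ are pairwise disjoint, so all of them can be contracted.

From now on we use the following rule. If the hexagons of two neighbors of $p$ have been contracted, then what remains of $C_p$ is a closed trail with at most four edges. It can therefore be contracted too.

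Starting from $(3,-1),(2,-2)\in B$, the rule applies successively to
$$(3,-2),\ (4,-2),\ (4,-1),\ (5,-2),\ (5,-1),\ (6,-2).$$
The last three points form a triangle in the closed strip of triangles between norm five and norm six. Following this strip, we contract every hexagon of norm five or six.

Each point of norm four has two neighbors of norm five. So the rule applies to every point of norm four outside $S\cup A$. By (c), it then applies to every point of norm three outside $S\cup A$, and no point of smaller norm remains.

Since $A$ is independent, every edge of $I-F$ lies on a contracted hexagon. Edges outside $I$ attach only to hexagons of norm six, and those hexagons form a connected subgraph. Thus the final graph is $X/I$, apart from isolated vertices. ∎

Claims 3.5 and 3.6 prove the theorem. ∎

## 4 A maximal contraction

For $\mathcal F\subseteq V(G^*)$, let $E(\mathcal F)$ be the set of edges of $G$ that lie on the corresponding faces. Start with $\mathcal F=\emptyset$ and apply the following rules until neither applies.

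- **(R1)** If $v\notin\mathcal F$ has a neighbor in $\mathcal F$ and at most four edges to vertices outside $\mathcal F$, add $v$ to $\mathcal F$.
- **(R2)** Suppose that 127 faces of $G$ form a copy of $I$ that appears in $G$ and is vertex-disjoint from all faces in $\mathcal F$. Add these 127 faces to $\mathcal F$.

Put $H=G^*-\mathcal F$.

**Lemma 4.1.** *The following hold.*

1. *$E(\mathcal F)$ is reducible in $G^+$.*
2. *Every component of $G^*[\mathcal F]$ has at least 127 vertices.*
3. *A vertex of $H$ with a neighbor in $\mathcal F$ has degree at least five in $H$.*

*Proof.* A step (R1) contracts a closed trail with at most four edges in the current contraction of $G^+$. A step (R2) contracts an island that appears in the current contraction. So the first assertion follows from Lemma 3.2 and Theorem 3.4.

Both rules preserve the second assertion. The third holds because (R1) no longer applies. ∎

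Call a vertex of $H$ *regular* if it has degree six in $G^*$, is incident with no digon, and has no neighbor in $\mathcal F$.

**Lemma 4.2.** *Let $v\in V(H)$, and suppose that every vertex within distance seven of $v$ in $H$ is regular. Then $H$ contains a contractible cycle $\beta$ of length at most 14, all of whose vertices are within distance seven of $v$ in $H$, such that every disk bounded by $\beta$ contains a defect in its interior.*

*Proof.* A regular vertex is surrounded by six triangles, and all its neighbors lie in $H$. Identify a lattice triangle at the origin with a face at $v$. This identification extends, one ring at a time, to a map $\pi$ from $\Lambda_7$ into $H$. At each point, $\pi$ preserves the cyclic arrangement of the six incident edges and triangles.

Suppose that $\pi$ is injective on $\Lambda_7$. Then the faces $\pi(p)$ with $p\in\Lambda_6$ form a copy of $I$ that appears in $G$. None of these faces is adjacent to a face in $\mathcal F$. So (R2) applies, a contradiction.

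Therefore there are distinct $x,y\in\Lambda_7$ with $\pi(x)=\pi(y)$. Choose them at minimum distance. Join them by a shortest lattice path consisting of at most two straight segments. Each of $i$, $j$ and $i+j$ is monotone along this path, so the path stays in $\Lambda_7$ and has length at most 14.

By the choice of $x$ and $y$, the image of the path is a cycle $\beta$. It is contractible because of the face-width assumption.

Let $\Delta$ be a disk bounded by $\beta$. At the straight vertices of the path we have $a=3$. At the bend, if there is one, we have $a\ge2$. At $\pi(x)$ we have $a\ge1$. Lemma 2.1 gives $\kappa(\Delta)\ge3$, so $\Delta$ contains a defect. The defect lies in the interior, since all vertices of $\beta$ are regular. ∎

## 5 Discharging

In this section $G$ satisfies the hypotheses of Theorem 1.2. The goal is the following statement.

**Theorem 5.1.** *The graph $H$ is empty.*

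*Proof of Theorem 1.2, assuming Theorem 5.1.* Let $k\ne1$ be the number of vertices of degree two in $G$. Contracting $E(\mathcal F)=E(G)$ turns $G^+$ into a single vertex if $k=0$, and into two vertices joined by $k$ edges if $k\ge2$.

Both graphs are good, since for every $k\ge2$ there are $k$ nonzero elements of $\Gamma$ with sum zero. By Lemma 4.1, $G^+$ is good. Hence $G$ is three-edge-colorable. ∎

Suppose now that $H$ has a component $H_0$. Unless stated otherwise, distances in this section are measured in $H_0$. A vertex of $H_0$ is *heavy* if it has a neighbor in $\mathcal F$ or has degree at least seven in $G^*$.

A *defect of $H_0$* is a defect all of whose vertices belong to $H_0$. Every vertex of $H_0$ that is not regular is heavy or is a vertex of a defect of $H_0$.

### 5.1 Short cycles in the remainder

Let $\beta$ be a cycle of $H_0$ of length at most 14. It is contractible, so by condition 2 it bounds a disk with fewer than 100 interior vertices. Call such a disk *small*.

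A component of $G^*[\mathcal F]$ avoids $\beta$ and has at least 127 vertices. Therefore a small disk contains no vertex of $\mathcal F$. All its vertices belong to $H_0$ and are within distance 99 of $\beta$.

**Lemma 5.2.** *Every vertex of $H_0$ is within distance 7 of a heavy vertex, or within distance 106 of a defect of $H_0$.*

*Proof.* This is immediate if some vertex within distance seven is not regular. Otherwise, apply Lemma 4.2 and take a small disk bounded by the resulting cycle. ∎

Call a facial walk of $H_0$ *new* if it does not bound a face of $G^*$. Every corner of a new walk contains an edge of $G^*$ leading to $\mathcal F$. Indeed, a corner containing no such edge belongs to a triangle or digon of $G^*$ whose vertices all lie in $H_0$. Since $H_0$ is an induced subgraph, the walk would bound that face.

**Lemma 5.3.** *Every new walk has length at least seven.*

*Proof.* Let $W$ be a new walk of length at most six. By Lemma 4.1, its vertices have degree at least five in $H_0$, so $W$ never immediately retraces an edge. A shortest closed subwalk of $W$ is therefore a cycle $\beta=v_1v_2\cdots v_\ell v_1$ with $2\le\ell\le6$. Let $\Delta$ be a small disk bounded by $\beta$.

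For $2\le i\le\ell$, the corner of $W$ at $v_i$ lies between the two edges of $\beta$. It contains an edge leading to $\mathcal F$, so it lies outside $\Delta$. Thus all edges of $H_0$ at $v_i$ lie in $\Delta$, and $a(v_i)\ge4$.

Since $a(v_1)\ge1$, Lemma 2.1 gives
$$\kappa(\Delta)\ge6-2+(\ell-1)\ge5.$$
Hence $\Delta$ contains at least two defects. Any two vertices of $\Delta$ are at distance at most $99+3+99$. This contradicts condition 1. ∎

### 5.2 The final charge

Let $g_0\le g$ be the Euler genus of the embedding of $H_0$ given by (T2). Assign the initial charge $d_{H_0}(v)-6$ to each vertex $v$, and $2|W|-6$ to each facial walk $W$. By Euler's formula, the total charge is $6g_0-12$. There is one rule.

> Every new walk sends $8/7$ to the vertex at each of its corners.

The final charges are as follows.

- A new walk $W$ retains $\frac67|W|-6\ge0$, by Lemma 5.3.
- A vertex with a neighbor in $\mathcal F$ starts with at least $-1$ and receives at least $8/7$. Every other heavy vertex starts with at least $1$. So every heavy vertex ends with at least $1/7$.
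- A defect of $H_0$ ends with at least $-4$.
- All remaining vertices and faces have charge zero.

Let $h$ be the number of heavy vertices and $m$ the number of defects of $H_0$. We obtain
$$\frac h7-4m\le6g_0-12. \tag{2}$$

*Proof of Theorem 5.1.* We distinguish two cases.

**Case 1: some defect of $H_0$ is within distance 959 of every vertex of $H_0$.**

Condition 1 gives $m=1$, and then (2) gives $g_0\ge2$. By (T3), $H_0$ has a noncontractible cycle. The diameter of $H_0$ is at most 1919. By (T1), a shortest noncontractible cycle therefore has length at most 3839. This contradicts the face-width assumption.

**Case 2: every defect of $H_0$ has a vertex of $H_0$ at distance at least 960 from it.** This includes the case $m=0$.

For each defect, choose vertices at the distances $120+15i$ from it, for $1\le i\le56$. By condition 1, each chosen vertex is at distance greater than 106 from every defect. By Lemma 5.2, it has a heavy vertex within distance seven.

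The 56 heavy vertices obtained in this way are distinct, and they lie within distance 967 of the defect. Since $2\cdot967<2000$, different defects give disjoint sets. Hence $h\ge56m$, and (2) yields
$$\frac h{14}\le6g_0-12.$$
It follows that $g_0\ge2$, $h\le84g$ and $m\le 3g/2$.

Let $Q$ be a shortest noncontractible cycle of $H_0$; it exists by (T3). By (T1), the vertices of $Q$ within distance seven of a given vertex are pairwise at distance at most 14 along $Q$. So there are at most 29 of them. Similarly, at most 427 vertices of $Q$ lie within distance 106 of a given defect. Lemma 5.2 now gives
$$|Q|\le29h+427m<4000g,$$
again contradicting the face-width assumption. ∎

## 6 Graphs with few short faces

We now prove Theorem 1.3. Here $G^+=G$, the dual has no digons, and there are at most $t$ defects. Let $\mathcal F$ and $H$ be as in Section 4.

Call a vertex $q$ of $G^*$ *flat* if every vertex within distance nine of $q$ in $G^*$ has degree six.

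**Lemma 6.1.** *At most $42\cdot5^9(g+t)$ vertices of $G^*$ are not flat.*

*Proof.* Euler's formula gives $\sum_v(d(v)-6)=6g-12$. Each defect contributes at least $-4$, so
$$\sum_{d(v)\ge7}(d(v)-6)\le6g+4t.$$
Since $d\le7(d-6)$ for $d\ge7$, the degrees different from six sum to at most $42g+33t$.

A vertex that is not flat is joined to some vertex $v$ with $d(v)\ne6$ by a path of length at most nine whose other vertices have degree six. At most $5^9d(v)$ vertices are reached in this way from a given $v$. ∎

**Lemma 6.2.** *If $q\in V(H)$ is flat, then every vertex within distance seven of $q$ in $H$ is regular.*

*Proof.* It suffices to show that no vertex of $\mathcal F$ is within distance eight of $q$ in $G^*$. Suppose otherwise, and let $f\in\mathcal F$ be closest to $q$. All neighbors of $f$ have degree six. By Lemma 4.1, at least one of them lies in $\mathcal F$.

Go around $f$, starting from that neighbor. If one neighbor lies in $\mathcal F$, then the next has two edges to $\mathcal F$. It therefore also lies in $\mathcal F$, since otherwise (R1) would apply.

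Thus all neighbors of $f$ lie in $\mathcal F$. One of them is closer to $q$ than $f$ is, a contradiction. ∎

*Proof of Theorem 1.3.* We first show that $H$ has no noncontractible cycle. Suppose it has one, and let $Q$ be a shortest. Then $|Q|\ge10^8(g+t)$.

By Lemma 6.1, $Q$ contains more than $100(t+1)$ flat vertices. Choose $t+1$ of them that are pairwise at distance at least 50 along $Q$. By (T1), they are equally far apart in $H$.

For each chosen vertex $q$, Lemmas 6.2 and 4.2 give a cycle $\beta_q$ in $H$ of length at most 14, lying within distance seven of $q$. It bounds a disk $\Delta_q$ with a defect in its interior. These cycles are pairwise disjoint.

There are at most $t$ defects, so two of the disks contain the same defect. The surface is not the sphere, so these two disks are nested, say $\Delta_q\subseteq\operatorname{int}\Delta_{q'}$.

In $H$, the vertex $q$ is within distance seven of $\beta_q$ and at distance at least 43 from $\beta_{q'}$. Hence $q\in\operatorname{int}\Delta_{q'}$. The cycle $Q$ is not contained in $\Delta_{q'}$. So $Q$ has an arc through $q$ that lies in $\Delta_{q'}$, has both ends on $\beta_{q'}$, and has length at least 86.

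Replace this arc by an arc of $\beta_{q'}$ with the same ends. The two arcs are homotopic, so we obtain a shorter noncontractible closed walk in $H$. This contradicts the choice of $Q$.

By (T3), $H$ is planar. By the 4CT, it has a proper coloring with the elements of $\Gamma$. Color the vertices of $\mathcal F$ arbitrarily, and give each edge of $G$ the sum of the colors of its two faces. This is a flow of $G$ that is nonzero outside $E(\mathcal F)$. Hence $G/E(\mathcal F)$ is good, and Lemma 4.1 shows that $G$ is good. ∎

Corollary 1.4 is the case $t=0$.

## 7 Algorithm

The proof of Theorem 1.2 is constructive.

> **Input:** An embedded graph $G$ on $n$ vertices that satisfies the hypotheses of Theorem 1.2 and does not have exactly one vertex of degree two.
>
> **Output:** A three-edge-coloring of $G$.
>
> **Time complexity:** $O(n^2)$.

- Apply (R1) and (R2) until every face is contracted. There are $O(n)$ steps. The next step can be found in $O(n)$ time, since testing (R2) at a given center examines only a bounded number of hexagons.
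- Choose a nowhere-zero flow on the resulting graph, which has at most two vertices.
- Undo the steps in reverse order. Undoing (R1) uses Lemma 3.2. Undoing (R2) uses that lemma a bounded number of times, followed by the list coloring in Claim 3.5.

Each use of Lemma 3.2 needs a bounded number of path searches, each taking $O(n)$ time. The total time is therefore $O(n^2)$.
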